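\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[lmargin=1.25in,rmargin=1.25in,tmargin=1.25in,bmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\SS{\mathcal{S}}
\def\co{\colon\thinspace}
\def\conn{\mathbin{\#}}
\def\bconn{\mathbin{\natural}}
\def\HSto{\check{\mathit{HS}}}
\def\HSbar{\overline{\mathit{HS}}}
\def\HMto{\check{\mathit{HM}}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\numberwithin{equation}{section}

\begin{document}

\title[Rationally slice knots and spin rational balls]{Rationally slice knots that are not slice in any spin rational homology ball}
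\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine asked whether every rationally slice knot is slice in a connected sum of copies of the Kawauchi manifold. We show that the answer is no. In fact, there is a rationally slice knot, with Alexander polynomial one, no nonzero multiple of which is slice in any spin rational homology ball. Moreover, the group of rationally slice knots has infinite rank modulo the knots that are slice in connected sums of the Kawauchi manifold, or of any other fixed spin rational homology $4$-sphere.
\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

We work with smooth, oriented manifolds. Suppose that $X$ is a compact $4$-manifold with $\partial X = S^3$. A knot or link in $S^3$ is \emph{slice in $X$} if its components bound disjoint embedded disks there. For a closed manifold $Z$, slice in $Z$ means slice in $Z - B^4$. A knot is \emph{rationally slice} if it is slice in some rational homology ball. Such knots form a subgroup $\KK_\Q$ of the concordance group $\CC$.

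The basic source of elements of $\KK_\Q$ is Kawauchi's theorem \cite{Kawauchi} that strongly negative amphichiral knots, the figure-eight knot for instance, are rationally slice. Levine \cite{Levine} showed that all of these knots are slice in one rational homology sphere $Z_0$, now called the \emph{Kawauchi manifold}. It is the orientable $S^2$-bundle over $\R\mathrm{P}^2$ that has a section with Euler number $0$. For a rational homology $4$-sphere $Z$, let $\SS(Z) \subset \KK_\Q$ be the subgroup of knots that are slice in some connected sum of copies of $Z$ and $-Z$, and put $\SS = \SS(Z_0)$. Levine observed that $\SS$ contained every known rationally slice knot, and he asked whether $\KK_\Q = \SS$ \cite[Question 1.3]{Levine}.

We answer this question in the negative. The manifold $Z_0$ is spin, because a fiber and a section generate $H_2(Z_0;\Z_2)$ and both have square zero. It turns out that no collection of spin manifolds accounts for all of $\KK_\Q$. In Section \ref{sec: link} we construct a rational homology ball $V$ with $\partial V = S^3$ and $\pi_1(V) \cong \Z_2 * \Z_2$, and in Section \ref{sec: main} we prove:

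\begin{theorem} \label{thm: main}
There is a knot $K \subset S^3$ with Alexander polynomial one that is slice in $V$, such that no nonzero multiple of $K$ is slice in any spin rational homology ball. In particular, $\KK_\Q \ne \SS$.
\end{theorem}

The difference between the two groups is large. In Section \ref{sec: rank} we prove:

\begin{theorem} \label{thm: rank}
The group $\KK_\Q/\SS$ has infinite rank. More generally, for every spin rational homology $4$-sphere $Z$, there are infinitely many knots with Alexander polynomial one, all slice in $V$, that are linearly independent in $\KK_\Q/\SS(Z)$.
\end{theorem}

\begin{remark}
These knots are topologically slice, by Freedman's theorem \cite{FreedmanQuinn}. Also, $V$ is a $\Z_p$-homology ball for each odd prime $p$. They therefore cannot be detected by the approach proposed in \cite{Levine}, which is to find an odd prime power branched cover that bounds no rational homology ball. The odd prime power covers of our knots do bound rational homology balls. We obstruct only the spin ones.
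\end{remark}

All of our knots are built from a single link. Let $E$ denote the figure-eight knot.

\begin{theorem} \label{thm: link}
There is a two-component link $L \subset S^3$ with $S^3_0(L) \cong S^3_0(E) \conn S^3_0(E)$ that is slice in $V$ but is not slice in any spin rational homology ball.
\end{theorem}

Thus $L$ has the same $0$-surgery as the split link $E \sqcup E$, which is slice in $Z_0 \conn Z_0$. The two links induce different spin structures on this $3$-manifold.

Let us compare these results with earlier work.

\begin{itemize}
\item
The group $\KK_\Q$ is known to be large. Subgroups isomorphic to $\Z_2^\infty$ were found by Cha \cite{Cha} and by Hedden, Kim, and Livingston \cite{HKL}. Hom, Kang, Park, and Stoffregen \cite{HKPS} found a $\Z^\infty$ subgroup generated by cables of $E$; see also \cite{DKMPS}. As explained in \cite{Levine}, all of these subgroups lie in $\SS$.

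\item
Di Prisa, Lee, and \c{S}avk \cite{DLS} extended Kawauchi's theorem to all negative amphichiral knots, and showed that these also lie in $\SS$. Since $\SS$ is preserved by satellite operations that send the unknot to a slice knot, our knots are not concordant to anything obtained from negative amphichiral knots by such operations and connected sums.

\item
Fintushel and Stern \cite{FintushelStern} showed that $\Sigma(2,3,7) = S^3_{+1}(E)$ bounds a rational homology ball, and Akbulut and Larson \cite{AkbulutLarson} produced further examples by surgery on $S^3_0(E)$. The Rokhlin invariant prevents $\Sigma(2,3,7)$ from bounding a spin one. Our obstruction ultimately comes from this $3$-manifold.

\item
Lidman, Oliveira-Smith, and Zupan \cite{LOZ} recently gave links whose $0$-surgeries are connected sums of homology $S^1 \times S^2$'s, but whose traces are not boundary sums of knot traces. The link $L$ is a related phenomenon.
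\end{itemize}

Here is an outline of the argument. The link $L$ comes from factoring the monodromy of $E$ as a product of two mapping classes, each of which gives an open book for $S^3_0(E)$. To pass from $L$ to knots, we twist the unknot along an unlink whose lifts to cyclic covers are band sums of different copies of $L$. This is in the spirit of the covering link arguments used for Bing doubles \cite{CLR}. We do not compute the Floer homology of the resulting branched covers. Instead, we introduce an ordering $\preceq$ of spin rational homology spheres for which the correction term $\beta$ of Manolescu \cite{Manolescu} and F.~Lin \cite{LinMorseBott} is monotone. We then show that any fixed surgery killing the rational homology of a spin $3$-manifold is dominated by any other such surgery whose framings are large enough (Proposition \ref{prop: exchange}). This lets us compare the branched covers with connected sums of copies of $-\Sigma(2,3,7)$.

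Our method has limits. Every $\Z_2$-homology ball is spin, so it says nothing about whether a non-slice knot can be slice in a $\Z_2$-homology ball \cite[Question 1.4]{Levine}. In addition, the knots in Theorem \ref{thm: rank} depend on which primes divide $\abs{H_1(Z)}$. Writing $\KK_{\mathrm{spin}}$ for the group of knots that are slice in some spin rational homology ball, we are left with the following.

\begin{question}
Does $\KK_\Q/\KK_{\mathrm{spin}}$ have infinite rank? Is $\KK_{\mathrm{spin}} = \SS$?
\end{question}

\begin{question}
Is there a rational homology $4$-sphere $Z$, necessarily not spin, with $\SS(Z) = \KK_\Q$?
\end{question}

\section{Proof of Theorem \ref{thm: link}} \label{sec: link}

We first fix some conventions. Let $x$ be a framed link in a closed spin $3$-manifold $N$. Write $N(x)$ for the result of surgery on $x$, and $x[n]$ for the same link with every framing increased by $n$. Call $x$ \emph{even} if the spin structure extends over the $2$-handles attached along $x$. In that case $x[n]$ is even for all even $n$, and $N(x)$ inherits a spin structure, the only one that agrees with that of $N$ on the exterior of $x$. The dual framed link in $N(x)$ is then even too, and surgery on it recovers the spin manifold $N$. Whether a framed knot is even depends only on the spin structure near the knot. In $S^3$, it means that the framing is an even integer. The $0$-surgery $S^3_0(L)$ on a link always carries the spin structure inherited from $S^3$.

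Let $M$ denote the $0$-surgery on $E$ equipped with the \emph{other} spin structure, and let $\eta \subset M$ be a meridian of $E$. A connected sum of copies of $M$ has a surgery diagram consisting of split copies of $E$. A framed knot drawn in this diagram is even exactly when its framing has the same parity as its total linking number with the copies of $E$. In particular, the framings $\pm 1$ on $\eta$ are even. Surgery on $\eta$ with framing $+1$ gives
\[
P = S^3_{-1}(E) = -\Sigma(2,3,7),
\]
and surgery with framing $-1$ gives $-P$. We write $kP$ for the connected sum of $k$ copies of $P$.

We use the version of $\beta$ defined in $\mathrm{Pin}(2)$-monopole Floer homology \cite{LinMorseBott}. It assigns a rational number to each spin rational homology $3$-sphere, is invariant under spin rational homology cobordism, and changes sign under orientation reversal. By \cite[Theorem 3]{LinTriangle},
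\begin{equation} \label{eq: betaP}
\beta(P) = 1 \quad \text{and} \quad \beta(-P) = -1.
\end{equation}

Let $F$ be a torus with one boundary component. For a mapping class $\phi$ of $F$ relative to the boundary, let $Y_\phi$ be the $3$-manifold with open book $(F,\phi)$. The following construction is standard; it underlies Baldwin's comultiplication map \cite{Baldwin}. Pages are understood to be shrunk slightly away from the binding.

\begin{lemma} \label{lemma: comult}
For any $\phi$ and $\psi$, there is a framed two-component link in $Y_{\phi\psi}$ on which surgery gives $Y_\phi \conn Y_\psi$. The link misses two pages of $Y_{\phi\psi}$, which after the surgery become a page of $Y_\phi$ and a page of $Y_\psi$.
\end{lemma}

\begin{proof}
Let $G = \partial(F \times [0,1])$. For a mapping class $g$, let $H_g$ be a copy of the genus two handlebody $F \times [0,1]$, with its boundary identified with $G$ by $g$ on $F \times \{1\}$ and by the identity elsewhere. There are Heegaard splittings
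\[
Y_{\phi\psi} = H_{\phi\psi} \cup_G -H_{\mathrm{id}}, \qquad Y_\phi = H_\phi \cup_G -H_{\mathrm{id}}, \qquad Y_\psi = H_{\phi\psi} \cup_G -H_\phi.
\]
Take the link in $G \subset Y_{\phi\psi}$ that bounds a complete system of meridian disks for $H_\phi$, with the framing given by $G$. Surgery on it attaches $2$-handles along the link to each of $H_{\mathrm{id}}$ and $H_{\phi\psi}$. This turns the two handlebodies into punctured copies of $Y_\phi$ and $Y_\psi$, glued along a sphere. The two pages are the middle levels of $H_{\mathrm{id}}$ and $H_{\phi\psi}$.
\end{proof}

Choose simple closed curves $a, b \subset F$ that meet once. Let $\tau_a$, $\tau_b$, and $\delta$ be the right-handed Dehn twists about $a$, $b$, and a curve parallel to $\partial F$.

\begin{lemma} \label{lemma: openbook}
Each of $Y_{\delta\tau_a}$ and $Y_{\delta^{-1}\tau_b^{-1}}$ admits an orientation-preserving diffeomorphism to the $0$-surgery on $E$ that takes some nonseparating curve on a page, with its page framing, to the $0$-framed meridian $\eta$.
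\end{lemma}

\begin{proof}
Recall the usual description of the trivial open book in terms of the Borromean rings $B_1 \cup B_2 \cup B_3$. The manifold $Y_{\mathrm{id}}$ is the $0$-surgery on $B_1 \cup B_2$, and the binding is $B_3$. The curves $a$ and $b$, placed on different pages and given their page framings, are the $0$-framed meridians of $B_1$ and $B_2$.

Adding a right-handed twist to the monodromy amounts to $(-1)$-surgery relative to the page framing. So we obtain $Y_{\delta\tau_a}$ by further $(-1)$-surgeries on $B_3$ and on the meridian of $B_1$. Blowing down that meridian leaves the framings $(+1,0,-1)$ on $(B_1,B_2,B_3)$. Blowing down $B_1$ and $B_3$ then turns $B_2$ into a $0$-framed figure-eight knot, and $b$ is still its $0$-framed meridian.

Interchanging $a$ and $b$ gives the same description of $Y_{\delta\tau_b} = -Y_{\delta^{-1}\tau_b^{-1}}$. Since $E$ is amphichiral, its $0$-surgery has an orientation-reversing diffeomorphism that preserves the $0$-framed meridian.
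\end{proof}

\begin{proposition} \label{prop: L}
There is a link $L = L_1 \cup L_2 \subset S^3$, with linking number zero, such that $S^3_0(L) \cong M \conn M$ as spin manifolds.
\end{proposition}

\begin{proof}
Put $\phi = \delta\tau_a$ and $\psi = \delta^{-1}\tau_b^{-1}$. Because $\delta$ is central, $\phi\psi = \tau_a\tau_b^{-1}$. This is the monodromy of the figure-eight knot, so $Y_{\phi\psi} = S^3$. Let $L$ be the framed link given by Lemma \ref{lemma: comult}. By Lemma \ref{lemma: openbook}, surgery on $L$ yields the connected sum of two copies of the $0$-surgery on $E$. Its first homology is $\Z^2$, so the linking matrix of $L$ vanishes, framings included.

It remains to identify the spin structure. The Seifert form of the fiber of the figure-eight knot has associated quadratic form $s^2 + st - t^2$, which is odd on every primitive vector. So every nonseparating curve on a page of $Y_{\phi\psi}$ has odd page framing in $S^3$. The two pages in Lemma \ref{lemma: comult} miss $L$, so no page-framed nonseparating curve on either of them is even in $S^3_0(L)$. By Lemma \ref{lemma: openbook}, the $0$-framed meridian fails to be even in each summand. Both summands are therefore $M$.
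\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: link}]
Since $E$ is slice in $Z_0$, the $0$-trace of $E$ embeds in $Z_0$. Let $W_E$ be the closure of its complement. Then $\chi(W_E) = 0$, and the quotient of $\pi_1(W_E)$ by the normal closure of the image of $\pi_1(\partial W_E)$ is $\pi_1(Z_0) \cong \Z_2$. Glue $W_E \bconn W_E$ to the $0$-trace of $L$ using Proposition \ref{prop: L}. The resulting closed manifold has fundamental group $\Z_2 * \Z_2$ and Euler characteristic $3 - 1 = 2$, so it is a rational homology sphere. Define $V$ to be the complement of the interior of the $0$-handle of the trace, oriented so that $\partial V = S^3$. The cores of the two $2$-handles show that $L$ is slice in $V$.

Suppose that $L$ were slice in a spin rational homology ball. The exterior of the disks would be a spin manifold with spin boundary $S^3_0(L) \cong M \conn M$, whose reduced rational homology consists of $H_1(M \conn M;\Q)$ in degree one. Attaching $2$-handles along the two copies of $\eta$, with framing $+1$, would give a spin rational homology ball bounded by $2P$. Then $P$ would be spin rational homology cobordant to $-P$, contrary to \eqref{eq: betaP}.
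\end{proof}

\section{Proof of Theorem \ref{thm: main}} \label{sec: main}

Let $Y_0$ and $Y_1$ be spin rational homology $3$-spheres, and let $W$ be a connected spin cobordism from $Y_0$ to $Y_1$ with $b_1(W) = 0$. Call $W$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $b_2(W) = 0$; or
\item $b_2^+(W) = b_2^-(W) = 1$, and $W$ contains a closed, connected, embedded surface $S$ of genus $g \ge 1$ with $S \cdot S > 2g - 2$.
\end{itemize}
Write $Y_0 \preceq Y_1$ if there is a finite sequence of admissible cobordisms leading from $Y_0$ to $Y_1$. Write $Y_0 \sim Y_1$ if the two are spin rational homology cobordant; this implies both $Y_0 \preceq Y_1$ and $Y_1 \preceq Y_0$. If $Y_0 \preceq Y_1$, then $-Y_1 \preceq -Y_0$, as one sees by reading the same oriented cobordisms backwards. Also $Y_0 \conn Y \preceq Y_1 \conn Y$ for every spin rational homology sphere $Y$, as one sees by summing with $Y \times [0,1]$ along an arc.

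The next proposition combines F.~Lin's description of spin cobordisms with $b_2^+ = 1$ with his Gysin sequence. A similar comparison of $S^1$- and $\mathrm{Pin}(2)$-equivariant invariants appears in work of J.~Lin \cite{JLin}.

\begin{proposition} \label{prop: beta}
If $Y_0 \preceq Y_1$, then $\beta(Y_0) \le \beta(Y_1)$.
\end{proposition}

\begin{proof}
It suffices to treat one admissible cobordism $W$ of the second kind. Let $\mathfrak s$ be its spin structure. All Floer groups have $\Z_2$ coefficients.

We first show that the monopole Floer map $\HMto(W,\mathfrak s)$ vanishes, by the usual proof of the adjunction inequality (compare \cite{OSz}). Put $s = S \cdot S > 0$, and blow up $s$ points of $S$. The resulting cobordism $W'$ contains a surface $S'$ of genus $g$ and square zero. Extend $\mathfrak s$ to a spin$^c$ structure $\mathfrak t$ on $W'$ whose first Chern class is $\pm 1$ on each exceptional sphere, with signs chosen so that $\langle c_1(\mathfrak t), S' \rangle = s$. The blow-up formula \cite[Section 39.3]{KM} gives $\HMto(W',\mathfrak t) = \HMto(W,\mathfrak s)$.

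A regular neighborhood of the union of $Y_0$, $S'$, and an arc joining them is separated from the rest of $W'$ by $Y' = Y_0 \conn (S^1 \times S')$. This $3$-manifold contains a surface of genus $g \ge 1$ on which $c_1(\mathfrak t)$ takes a value greater than $2g-2$. Hence $\HMto(Y', \mathfrak t|_{Y'}) = 0$ \cite[Corollary 40.1.2]{KM}. The image of $H_2(Y')$ in $H_2(W')$ is generated by $[S']$, so the spin$^c$ structures that agree with $\mathfrak t$ on both sides of $Y'$ are the structures $\mathfrak t + k\,\mathrm{PD}[S']$. The composition law \cite[Section 26]{KM} now gives
\[
\sum_{k \in \Z} \HMto(W', \mathfrak t + k\,\mathrm{PD}[S']) = 0.
\]
The degree of the $k$th term exceeds that of the term $k=0$ by $ks$. The terms thus have distinct degrees, and each of them vanishes. In particular, $\HMto(W,\mathfrak s) = 0$.

Next we recall three facts from \cite{LinMorseBott, LinTriangle}. For a spin rational homology sphere $Y$, there are graded groups and a map $i_* \co \HSbar(Y) \to \HSto(Y)$. An operator $Q$ of degree $-1$ acts on both groups, and $i_*$, $Q$, and the cobordism maps commute with one another.
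\begin{enumerate}[label=(\roman*)]
\item The group $\HSbar(Y)$ has exactly one nonzero element $e_d(Y)$ in each degree $d$ congruent modulo $4$ to $2\beta(Y)+2$, $2\beta(Y)+1$, or $2\beta(Y)$. Call these three families the top, middle, and bottom towers. The operator $Q$ takes each element of the top tower to an element of the middle tower. The lowest degree of an element of the middle tower with nonzero image under $i_*$ is $2\beta(Y)+1$.
\item In the Gysin sequence \cite[Section 4.3]{LinMorseBott}, the kernel of $Q$ on $\HSto(Y)$ is the image of a map $\pi_* \co \HMto(Y) \to \HSto(Y)$. This map commutes with the maps of spin cobordisms: it is induced by $1+\jmath$, where $\jmath$ is the conjugation involution, and the chain maps of spin cobordisms commute with $\jmath$.
\item The map on $\HSbar$ of a spin cobordism with $b_1 = 0$ and $b_2^+ = 1$ takes the top tower bijectively to the middle tower \cite[proof of Theorem 5]{LinTriangle}.
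\end{enumerate}

The map $f = \HSto(W,\mathfrak s)$ has degree $-(2\chi(W) + 3\sigma(W))/4 = -1$. By (ii) and the vanishing of $\HMto(W,\mathfrak s)$, it is zero on $\ker Q$. Put $d = 2\beta(Y_1)+1$. By (iii), $e_{d+1}(Y_0)$ is an element of the top tower, and
\[
f(i_* e_{d+1}(Y_0)) = i_* e_d(Y_1) \ne 0.
\]
It follows that $i_* e_d(Y_0) = Q\, i_* e_{d+1}(Y_0) \ne 0$. By (i), $2\beta(Y_0)+1 \le d$.
\end{proof}

Our admissible cobordisms all arise in the following way. Let $N$ be a closed, connected spin $3$-manifold with $b_1(N) = 1$, and let $x$ and $y$ be even framed knots of infinite order in $H_1(N)$. Attach $2$-handles to $N \times [0,1]$ along $y \times \{0\}$ and $x \times \{1\}$. The result $W(y,x)$ is a spin cobordism from $N(y)$ to $N(x)$ with $b_1 = 0$ and $b_2 = 2$. Both ends are rational homology spheres, so its intersection form is nondegenerate. A generator of $H_2(N)$ gives a rationally nontrivial class of square zero, so $b_2^+ = b_2^- = 1$.

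\begin{lemma} \label{lemma: monotone}
Let $n > 0$ be even.
\begin{enumerate}[label=(\alph*)]
\item For $N$ and $x$ as above, $N(x) \preceq N(x[n])$.
\item For any knot $c$ in an integer homology sphere $Y$, we have $Y \preceq Y_{-1/n}(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $W(x,x[n])$, the two cores and the annulus $x \times [0,1]$ form a sphere of square $n$. Adding a trivial handle gives a torus of positive square, which proves (a). For (b), let $N$ be the $0$-surgery on $c$, and let $x$ be the $0$-framed meridian of $c$.
\end{proof}

Call a spin rational homology sphere $Y$ \emph{positive} if $2P \preceq Y$.

\begin{lemma} \label{lemma: positive}
A connected sum of positive manifolds is positive. No positive manifold bounds a spin rational homology ball.
\end{lemma}

\begin{proof}
Lemma \ref{lemma: monotone}(a), applied to $\eta \subset M$, gives $-P \preceq P$. Hence $S^3 \sim P \conn -P \preceq 2P$. If $Y$ and $Y'$ are positive, we get $2P \preceq 4P \preceq Y \conn Y'$. If a positive manifold bounded a spin rational homology ball, then $2P \preceq S^3$. Adding $-P$ to both sides would give $P \preceq -P$, contradicting Proposition \ref{prop: beta} and \eqref{eq: betaP}.
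\end{proof}

We now compare surgeries on unrelated links. The last assertion of the following proposition is needed only in Section \ref{sec: rank}. Note that for even $r$, the $(-1/r)$-surgery on a null-homologous knot is surgery on an even link, consisting of the $0$-framed knot and an $r$-framed meridian. It therefore inherits a spin structure. When $r = 0$, it changes nothing.

\begin{proposition} \label{prop: exchange}
Let $N$ be a closed, connected spin $3$-manifold. Let $x$ and $y$ be disjoint even framed links in $N$, each of which represents a basis of $H_1(N;\Q)$. Then there is an $n_0$ such that
\[
N(x[-n]) \preceq N(y) \preceq N(x[n]) \qquad \text{for all even } n \ge n_0.
\]
Suppose moreover that the components of a link $e \subset N$ bound disjoint Seifert surfaces that miss $x \cup y$. Then one value of $n_0$ works for all manifolds obtained from $N$ by $(-1/r)$-surgery on each component of $e$, as $r$ ranges over the even integers.
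\end{proposition}

\begin{proof}
The first inequality is the second one for $-N$, so we prove the second. We treat both assertions at once, allowing $e$ to be empty.

Let $x_1, \dots, x_k$ be the components of $x$. By the Steinitz exchange lemma, we can number the components of $y$ so that $x_1, \dots, x_i, y_{i+1}, \dots, y_k$ is a basis of $H_1(N;\Q)$ for every $i$. We choose even integers $n_1, \dots, n_k$ in turn. Given $n_1, \dots, n_{i-1}$, let $N_i$ be the result of surgery on
\[
x_1[n_1] \cup \dots \cup x_{i-1}[n_{i-1}] \cup y_{i+1} \cup \dots \cup y_k.
\]
Surgery on rationally independent curves replaces $H_1(N;\Q)$ by its quotient by their span, whatever the framings are. So $b_1(N_i) = 1$, and $x_i$ and $y_i$ have infinite order in $H_1(N_i)$. We claim that the cobordism $W_n = W(y_i, x_i[n])$ built from $N_i$ is admissible for large even $n$.

There are integers $u > 0$ and $v \ne 0$ with $u[x_i] = v[y_i]$ in $H_1(N_i)$. This relation also holds in the exterior $N_i^\circ$ of $e$ in $N_i$. Indeed, the difference of the two sides is a combination of meridians of $e$, and intersecting with the Seifert surfaces shows that the coefficients vanish. So there is a connected, oriented, embedded surface $R \subset N_i^\circ \times [0,1]$ running from $\abs{v}$ parallel copies of $y_i$ to $u$ parallel copies of $x_i$, the copies being taken along the original framings. We may assume that $R$ has positive genus.

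Close up $R$ to a surface $S_n \subset W_n$ as follows. At the bottom, use parallel cores of the $2$-handle. At the top, regard the $2$-handle as a $4$-ball. In its boundary, the $u$ copies of $x_i$ form the closure of a braid with $u$ strands and $n$ full twists. Cap this link with the surface given by Seifert's algorithm, which has Euler characteristic $u - u(u-1)n$. The surface $S_n$ runs algebraically $u$ times over the top handle, so for $n \ge 0$ we have
\[
S_n \cdot S_n = S_0 \cdot S_0 + u^2 n, \qquad \chi(S_n) = \chi(S_0) - u(u-1)n.
\]
Therefore
\[
S_n \cdot S_n + \chi(S_n) = S_0 \cdot S_0 + \chi(S_0) + un.
\]
This is positive for large $n$, which proves the claim. Let $n_i$ be such an even value of $n$.

The surgeries on $e$ change neither $H_1(N_i)$ nor the classes of $x_i$ and $y_i$, and they leave a neighborhood of $S_n$ untouched. So the same $n_i$ works after those surgeries.

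Stacking the $k$ cobordisms gives $N(y) \preceq N(x_1[n_1] \cup \dots \cup x_k[n_k])$. Put $n_0 = \max_i n_i$. For even $n \ge n_0$, Lemma \ref{lemma: monotone}(a) lets us raise the $n_i$ to $n$ one at a time.
\end{proof}

We apply this to the surgery diagrams that will describe our branched covers. Orient $L$, and let $\LL = L^0 \cup \dots \cup L^{k-1}$ consist of $k$ copies of $L$ lying in disjoint balls in $S^3$. Let $\nu\LL$ be a closed tubular neighborhood. A \emph{band link on $\LL$} is obtained by taking disjoint $0$-framed longitudes on $\partial\nu\LL$ and joining them in pairs by disjoint bands, which meet $\nu\LL$ only in their attaching arcs. A component \emph{joins $L^i_j$ to $L^{i'}_j$} if, for one of its orientations, it is an oriented band sum of a longitude of $L^i_j$ and a reversed longitude of $L^{i'}_j$.

Each component $c$ of a band link bounds a disk $D_c$ in $S^3_0(\LL)$, made of its band and two meridian disks of the surgery solid tori. These disks are disjoint. Since the linking matrix of $\LL$ vanishes, it follows that the components of a band link have pairwise linking number zero in $S^3$, and that $D_c$ induces the $0$-framing of $c$.

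\begin{proposition} \label{prop: band}
Let $k \ge 3$, and let $c \cup e$ be a band link on $\LL$. Suppose that $c$ consists of components $c^i_j$, for $1 \le i \le k-1$ and $j = 1,2$, where $c^i_j$ joins $L^i_j$ to $L^{i-1}_j$. The sublink $e$ is arbitrary and may be empty. For even $n$ and $r$, let $Y(n,r)$ be the homology sphere obtained by $(-1/n)$-surgery on each component of $c$ and $(-1/r)$-surgery on each component of $e$.
\begin{enumerate}[label=(\alph*)]
\item For each $r$ there is an $n_0$ such that $Y(n,r)$ and $-Y(-n,r)$ are positive for all even $n \ge n_0$.
\item Suppose that the components of $e$ bound disjoint Seifert surfaces that miss $c$, each the union of a band and an annulus in $\partial\nu\LL$. Then $n_0$ can be chosen independently of $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_r$ be obtained by $0$-surgery on $c$ and $(-1/r)$-surgery on $e$, and let $x$ consist of small $0$-framed meridians of the components of $c$. Then $x$ is even, it represents a basis of $H_1(N_r)$, and $Y(n,r) = N_r(x[n])$. We will find even framed links $y^\pm$, independent of $r$ and disjoint from $\nu\LL$ and the bands, that represent bases of $H_1(N_r;\Q)$ and satisfy
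\begin{equation} \label{eq: model}
N_r(y^\pm) \sim \pm(2k-4)P.
\end{equation}
Since $(2k-4)P$ is positive, both (a) and (b) will then follow from Proposition \ref{prop: exchange}.

Identify $S^3_0(\LL)$ with the connected sum of $2k$ copies of $M$, using the same diffeomorphism from Proposition \ref{prop: L} for each $L^i$. Let $\eta^i_1$ and $\eta^i_2$ be the copies of $\eta$ in the two summands belonging to $L^i$. In the diagram consisting of $2k$ split copies of $E$, let $y^\pm$ have the following components:
\begin{itemize}
\item the meridians $\eta^i_j$ with $i \ge 2$, with framing $\pm 1$;
\item for $j = 1,2$, the $0$-framed unknot obtained as the standard connected sum of $\eta^0_j$ with the reverse of $\eta^1_j$.
\end{itemize}
By the parity rule in Section \ref{sec: link}, $y^\pm$ is even. Surgery on a component of the second kind fuses two copies of $E$ into their connected sum. Thus the result of surgery on $y^\pm$ is
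\begin{equation} \label{eq: fused}
S^3_0(\LL)(y^\pm) \cong M' \conn M' \conn \pm(2k-4)P,
\end{equation}
where $M'$ is the $0$-surgery on $E \conn E$ with some spin structure. The first homology of this manifold is freely generated by $\eta^0_1$ and $\eta^0_2$. The surgery solid tori of $S^3_0(\LL)$ and all the bands lie in a regular neighborhood of a graph, so we may isotope $y^\pm$ off them. We can then regard $y^\pm$ as an even framed link in $S^3$, and hence in $N_r$.

Let $N_r^+$ be obtained from $N_r$ by a further $0$-surgery on $L^0$, and let $\gamma = \gamma_1 \cup \gamma_2$ be the dual framed link. Thus $N_r = N_r^+(\gamma)$. Starting from the $0$-framed link $\LL$, slide each $L^{k-1}_j$ over $L^{k-2}_j$ along the band of $c^{k-1}_j$. Then slide $L^{k-2}_j$ over $L^{k-3}_j$ along the band of $c^{k-2}_j$, and so on. These slides avoid $e$ and $y^\pm$, and they turn $\LL$ into the $0$-framed link $L^0 \cup c$. In $S^3_0(\LL)$, the components of $e$ bound disjoint disks that miss $y^\pm$ and induce their $0$-framings. So the surgeries on $e$ merely replace some balls by balls. Altogether, we obtain a spin diffeomorphism
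\[
N_r^+ \cong S^3_0(\LL)
\]
that takes the framed link $y^\pm$ to itself.

We compute the class of $\gamma_j$ in $H_1(S^3_0(\LL))$. This group is dual to the second homology of the $0$-trace of $\LL$. Being a meridian of $L^0_j$ in the diagram $L^0 \cup c$, the curve $\gamma_j$ pairs to $1$ with $[L^0_j]$ and to $0$ with the other component of $L^0$. It also pairs to $0$ with every class $[c^i_{j'}] = [L^i_{j'}] - [L^{i-1}_{j'}]$. Hence $[\gamma_j] = \sum_i [\mu^i_j]$, where $\mu^i_j$ is a meridian of $L^i_j$. The bases $(\mu^i_1, \mu^i_2)$ and $(\eta^i_1, \eta^i_2)$ are related by an invertible matrix that does not depend on $i$. So $\gamma_1$ and $\gamma_2$ have the same span as
\[
\sum_i [\eta^i_1] \quad \text{and} \quad \sum_i [\eta^i_2].
\]
Modulo the components of $y^\pm$, these classes are $2[\eta^0_1]$ and $2[\eta^0_2]$. Therefore $\gamma \cup y^\pm$ represents a basis of $H_1(N_r^+;\Q)$, and $y^\pm$ represents a basis of $H_1(N_r;\Q)$.

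Finally, $E \conn E$ is slice in $B^4$. Let $C$ be the exterior of a slice disk. It is a homology circle, and both spin structures on its boundary extend over it. By \eqref{eq: fused}, the manifold
\[
\bigl(\pm(2k-4)P \times [0,1]\bigr) \bconn C \bconn C
\]
is a spin cobordism from $\pm(2k-4)P$ to $N_r^+(y^\pm)$. Its homology relative to the incoming end is $\Z^2$, in degree one, generated by $\eta^0_1$ and $\eta^0_2$. Attaching $2$-handles along the even link $\gamma$ kills this group rationally and changes the outgoing end to $N_r(y^\pm)$. This proves \eqref{eq: model}.
\end{proof}

We can now define the knots. Let $O \subset S^3$ be the unknot, place $\nu L$ in a ball disjoint from $O$, and fix an integer $m \ge 1$. For $j = 1,2$, choose disjoint annuli $A_j, A'_j \subset \partial\nu L_j$ bounded by $0$-framed longitudes. Choose four disjoint embedded disks $\Delta_j$, $\Delta'_j$ in the exterior of $L$ with the following properties:
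\begin{itemize}
\item each disk meets $\partial\nu L$ in a single arc of its boundary, which is a spanning arc of the corresponding annulus;
\item the boundaries miss $O$, and $\abs{\operatorname{lk}(\partial\Delta_j, O)} = 1$ and $\abs{\operatorname{lk}(\partial\Delta'_j, O)} = m$.
\end{itemize}
Such disks are obtained from small ones by pushing fingers of their boundaries across $O$.

Thicken the remaining arc of $\partial\Delta_j$ to a thin band, in the direction normal to $\Delta_j$. The union of this band with $A_j$ is a punctured torus $T_j$. Define $T'_j$ in the same way, and put $c_j = \partial T_j$ and $c'_j = \partial T'_j$. These four curves form a band link on $L$. Compressing the punctured tori along the four disks shows that they also form an unlink in $S^3 - L$. Hence, for even $n$ and $r$, performing $(-1/n)$-surgery on $c_1, c_2$ and $(-1/r)$-surgery on $c'_1, c'_2$ returns the pair $(S^3, L)$. Let
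\[
K(m;n,r) \subset S^3 - L
\]
be the image of $O$.

The curves $c_j$ and $c'_j$ have linking number zero with $O$, so they lift to all cyclic covers of $S^3 - O$. The $q$-fold cyclic cover of $S^3$ branched over $O$ is $S^3$. In it, $L$ lifts to copies $L^i$ lying in disjoint balls, indexed by $i \in \Z_q$. The preimage of the four curves is a band link on $\bigcup_i L^i$. For each $i$, one lift of $c_j$ joins $L^i_j$ to $L^{i-1}_j$, and one lift of $c'_j$ joins $L^i_j$ to $L^{i-m}_j$. The disks $D_c$ lift to the corresponding disks, so $0$-framings lift to $0$-framings. Consequently, the $q$-fold cyclic branched cover $\Sigma_q(K(m;n,r))$ is obtained from $S^3$ by $(-1/n)$-surgery on all lifts of $c_1, c_2$ and $(-1/r)$-surgery on all lifts of $c'_1, c'_2$.

\begin{lemma} \label{lemma: slice}
Each knot $K = K(m;n,r)$ has Alexander polynomial one and is slice in $V$.
\end{lemma}

\begin{proof}
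The same description applies to the infinite cyclic cover of $S^3 - K$. It is obtained from $\R^3$ by $(-1/n)$- and $(-1/r)$-surgeries on a locally finite link whose linking numbers all vanish. Its first homology is therefore zero, so $K$ has Alexander polynomial one.

In $S^3_0(L)$, the four surgery curves bound disjoint disks that miss $O$ and induce their $0$-framings. So the pair $(S^3_0(L), K)$ is diffeomorphic to $(S^3_0(L), O)$, and $K$ bounds an embedded disk in $S^3_0(L)$. This $3$-manifold is the boundary of the exterior of the slice disks for $L$ in $V$. Pushing the interior of the disk into that exterior gives a slice disk for $K$ in $V$.
\end{proof}

The last ingredient is a spin version of a standard fact about branched covers.

\begin{lemma} \label{lemma: cover}
Suppose that a knot $K$ is slice in a spin rational homology ball $X$. If $q$ is an odd prime that does not divide $\abs{H_1(X)}$, then $\Sigma_q(K)$ bounds a spin rational homology ball.
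\end{lemma}

\begin{proof}
By duality, $X$ is a $\Z_q$-homology ball. Let $C$ be the exterior of the slice disk and $\mu$ a meridian. Then $X$ is obtained from $C$ by attaching a $2$-handle along $\mu$, and $H_*(C,\mu;\Z_q) = 0$. So $C$ has a $q$-fold cyclic cover $\tilde C$ in which $\mu$ has connected preimage $\tilde\mu$. The group ring $\Z_q[\Z_q]$ has a filtration whose quotients are trivial modules, and hence $H_*(\tilde C,\tilde\mu;\Z_q) = 0$. The branched cover $\tilde X$ is obtained by attaching a $2$-handle to $\tilde C$ along $\tilde\mu$, with the lifted framing. It is therefore a $\Z_q$-homology ball with boundary $\Sigma_q(K)$.

Pull back the spin structure of $C$ to $\tilde C$. A spin structure extends over a $2$-handle exactly when it induces the bounding spin structure on the framed attaching circle. This holds for $\mu$, and it is preserved by covers of odd degree. So $\tilde X$ is spin.
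\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We take $K = K(1;n,0)$, so that only the curves $c_1$ and $c_2$ are used. In the infinite cyclic cover of $S^3 - O$, consider three consecutive lifts $L^0$, $L^1$, $L^2$ of $L$. Let $\tilde c$ consist of the four lifts of $c_1$ and $c_2$ that join $L^1$ to $L^0$ or $L^2$ to $L^1$. These links and their bands lie in a compact ball, which projects injectively to the $q$-fold cover for all sufficiently large $q$. So for those $q$, the image of $\tilde c$ is a band link in $S^3$ that does not depend on $q$. By Proposition \ref{prop: band}(a), with $k = 3$ and $e$ empty, we can fix an even $n > 0$ such that $(-1/n)$-surgery on $\tilde c$ gives a positive manifold $Y$.

For large $q$, the homology sphere $\Sigma_q(K)$ is obtained from $Y$ by $(-1/n)$-surgeries on the remaining lifts of $c_1$ and $c_2$. Since all linking numbers vanish, we may apply Lemma \ref{lemma: monotone}(b) to these one at a time. Thus $Y \preceq \Sigma_q(K)$, and $\Sigma_q(K)$ is positive for every sufficiently large $q$.

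Suppose that a nonzero multiple of $K$ is slice in a spin rational homology ball $X$. After reversing orientations if necessary, we may assume that it is a positive multiple. Choose a large odd prime $q$ that does not divide $\abs{H_1(X)}$. By Lemma \ref{lemma: cover}, a nonempty connected sum of copies of $\Sigma_q(K)$, with its unique spin structure, bounds a spin rational homology ball. This contradicts Lemma \ref{lemma: positive}. The remaining properties of $K$ are given by Lemma \ref{lemma: slice}.
\end{proof}

\section{Proof of Theorem \ref{thm: rank}} \label{sec: rank}

We now use the curves $c'_j$ to prescribe the signs of finitely many branched covers.

\begin{lemma} \label{lemma: signs}
Let $\Pi_+$ and $\Pi_-$ be disjoint finite sets of odd primes. There is a knot $K = K(m;n,r)$ such that $\Sigma_q(K)$ is positive for all $q \in \Pi_+$, and $-\Sigma_q(K)$ is positive for all $q \in \Pi_-$.
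\end{lemma}

\begin{proof}
Let $m$ be the product of the primes in $\Pi_+$. We choose $n$ first, and then $r$.

Let $q \in \Pi_+$. The group $\pi_1(T'_j)$ is generated by the core of $A'_j$ and by $\partial\Delta'_j$, which link $O$ zero times and $\pm m$ times. So the surfaces $T'_j$ lift to the $q$-fold cover. Apply Proposition \ref{prop: band}(b) with $k = q$. Take $e$ to consist of all lifts of $c'_1$ and $c'_2$, and take $c$ to consist of all lifts of $c_1$ and $c_2$ except the two that join $L^0$ to $L^{q-1}$. For sufficiently large even $n$, the manifold $Y(n,r)$ is positive for every even $r$. The branched cover $\Sigma_q(K(m;n,r))$ is obtained from it by two more $(-1/n)$-surgeries, so it is positive by Lemma \ref{lemma: monotone}(b). Fix one even $n > 0$ that is large enough for all $q \in \Pi_+$.

Now let $q \in \Pi_-$. Then $m$ is a unit modulo $q$, so we can renumber the lifts of $L$ in such a way that the lifts of $c'_j$ join consecutive ones. Apply Proposition \ref{prop: band}(a) with the roles of the two families exchanged. That is, $e$ consists of all lifts of $c_1$ and $c_2$, with the fixed coefficient $-1/n$, and $c$ consists of all lifts of $c'_1$ and $c'_2$ except the two that join $L^0$ to $L^{q-1}$. For sufficiently negative even $r$, the surgered manifold becomes positive when its orientation is reversed. From that positive manifold, we obtain $-\Sigma_q(K(m;n,r))$ by two $(-1/\abs{r})$-surgeries. So it too is positive, by Lemma \ref{lemma: monotone}(b). Fix one even $r < 0$ that works for all $q \in \Pi_-$.
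\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rank}]
Let $Z$ be a spin rational homology $4$-sphere, and fix $\ell \ge 1$. Choose distinct odd primes $q_\epsilon$, indexed by $\epsilon \in \{\pm 1\}^\ell$, none of which divides $\abs{H_1(Z)}$. For $1 \le s \le \ell$, apply Lemma \ref{lemma: signs} to the sets $\Pi_\pm = \{q_\epsilon \mid \epsilon_s = \pm 1\}$. This gives a knot $K_s$ such that $\epsilon_s \Sigma_{q_\epsilon}(K_s)$ is positive for every $\epsilon$.

Let $J = a_1 K_1 \conn \dots \conn a_\ell K_\ell$, where the integers $a_s$ are not all zero. Choose $\epsilon$ so that $a_s = \epsilon_s \abs{a_s}$ for all $s$. Then $\Sigma_{q_\epsilon}(J)$ is the connected sum, over all $s$, of $\abs{a_s}$ copies of $\epsilon_s \Sigma_{q_\epsilon}(K_s)$. By Lemma \ref{lemma: positive}, it bounds no spin rational homology ball. Every connected sum of copies of $Z$ and $-Z$ is spin and has first homology of order prime to $q_\epsilon$. Lemma \ref{lemma: cover} therefore shows that $J \notin \SS(Z)$.

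Thus $K_1, \dots, K_\ell$ are linearly independent in $\KK_\Q/\SS(Z)$. Since $\ell$ is arbitrary, the knots $K(m;n,r)$ span a subgroup of infinite rank there, and so they include an infinite linearly independent set. By Lemma \ref{lemma: slice}, they all have Alexander polynomial one and are slice in $V$.
\end{proof}

\end{document}
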